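\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\title{From Monomial-size to Bit-complexity:\\ Eliminating Real Coefficients from Semialgebraic Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rng}{\mathrm{range}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\sm}{\mathrm{small}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Sums-of-Squares and Polynomial Calculus refutations with few monomials can require exponentially many bits. We show that over Boolean variables this gap closes once inequalities may be derived line by line. Take any proof system whose lines are polynomial inequalities with arbitrary real coefficients, and whose rules are schemata of bounded size that are valid over the reals. Every proof of degree $d$ with $s$ monomials in such a system can be replaced by a Lov\'asz--Schrijver proof of degree $O(d)$ whose number of bits is polynomial in $s$ and the input length. The new proof uses neither square axioms nor products of inequalities. For CNFs we also obtain a Frege refutation of polynomial size, and a refutation of polynomial bit-complexity in Polynomial Calculus over $\Q$ with one layer of extension variables.
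\end{abstract}

\section{Introduction}

Semialgebraic proof systems reason with polynomial inequalities over Boolean variables. The basic dynamic system is the calculus LS$^d$ of Grigoriev, Hirsch and Pasechnik \cite{GHP}, which extends the quadratic system of Lov\'asz and Schrijver \cite{LS} to degree $d$. It can add two inequalities and multiply an inequality by a literal. Adding the axioms $r^2\geq 0$ and a rule for multiplying two inequalities gives LS$^d_{+,*}$, also called dynamic Sums-of-Squares. This system contains both static Sums-of-Squares (SOS) and Polynomial Calculus (PC) over the reals. Further rules, such as the radical rule, have also been studied \cite{PTT}.

The size of such a proof can be measured in two ways. Monomial-size counts monomials and treats every real coefficient as free. Bit-complexity charges for the digits, and it is the measure needed for a proof system in the sense of Cook and Reckhow \cite{CR}. A proof with few monomials is only a real solution to a small system of polynomial equations and inequalities. It is not evident that it gives a short string that anyone could check.

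O'Donnell \cite{ODonnell} showed that SOS proofs of low degree may need doubly exponential coefficients, and Raghavendra and Weitz \cite{RW} did so over Boolean variables. Hakoniemi \cite{Hakoniemi} then separated the two size measures exponentially, both for SOS and for PC. Positive results for SOS rely on hypotheses about the constraints or their solutions \cite{RW,BMV,Mastrolilli}. Unconditional bounds on coefficients are known for systems with linear lines, namely Cutting Planes \cite{CCT,BC} and tree-like branching proofs \cite{DT}.

These results leave a basic question unanswered. Do large coefficients provide real proving power, or do they only compensate for the restricted format of SOS and PC?

We show that they only compensate. We allow arbitrary real coefficients and \emph{every} inference of bounded size that is valid over the reals. Any such proof of degree $d$ and monomial-size $s$ can be replaced by a proof in plain LS$^{O(d)}$ whose bit-complexity is polynomial in $s$ and the input length (Theorem \ref{thm:ls}). No assumption is made on the constraints. So the two size measures are polynomially equivalent in LS$^d$, LS$^d_{+,*}$ and every extension by such rules, up to a constant factor in the degree. In the same sense all these systems are equivalent to one another, which is a semialgebraic analogue of Reckhow's theorem for Frege systems \cite{CR}. It also follows that Frege simulates all of them, SOS included, with respect to monomial-size.

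For CNFs we can remove the inequalities as well. Impagliazzo, Mouli and Pitassi \cite{IMP} gave an effective simulation of dynamic SOS, measured in bits, by PC of depth $43$ over a large field. Alekseev, Grigoriev, Hirsch and Tzameret \cite{AGHT} left open whether constant-depth PC simulates constant-degree SOS in the ordinary sense, on CNFs or on linear equations with small coefficients. Theorem \ref{thm:pc} gives a polynomial size bound in both cases. It uses one layer of extension variables over $\Q$, so its lines are formulas of depth four in the literals. It applies to every system above, in any degree and with real coefficients.

Our proof does not round the given coefficients, since rounding destroys the identities between products on which a proof depends. Instead we split the Boolean cube, for each real polynomial $p$, into polynomially many cases. Each case is described by integer equations with few bits, modulo which $p$ is a real constant times a polynomial close to $1$. This property survives multiplication. The Positivstellensatz then shows that any combination of cases violating an inference makes a certain linear program infeasible. Real numbers occur in the reason for the infeasibility but not in the program, so there is a certificate with few bits.

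The case analysis combines two known tools. One is the decomposition of Frank and Tardos \cite{FT}, which Dadush and Tiwari \cite{DT} applied to branching proofs. The other is the evaluation of a weighted sum from its most significant bits down, merging equal partial sums \cite{Abio}. Hirsch and Sluch \cite{HS} recently used it to eliminate rounding from resolution over cutting planes with binary coefficients. The idea of trading inequalities for equations appears in \cite{HP,Folwarczny}.

\section{Preliminaries}

We write $\Vert p\Vert_1$ for the sum and $\Vert p\Vert_\infty$ for the maximum of the absolute values of the coefficients of $p$. An \textbf{integer polynomial} is one with integer coefficients. The \textbf{bit-complexity} of an object is the length of its description with all numbers in binary.

\subsection{Polynomials and constraints}

There are $n$ pairs of twin variables $x_i,\bar x_i$, and we compute modulo $y^2=y$ for each of these $2n$ variables $y$. Thus monomials are multilinear, $m^2=m$ for every monomial $m$, and $\Vert pp'\Vert_1\leq\Vert p\Vert_1\Vert p'\Vert_1$. The constant $1$ is a monomial. This convention is harmless. Multilinearizing a proof does not enlarge it, and in the proofs we construct the reductions can be carried out with the Boolean axioms at polynomial cost.

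For a set $S$ of monomials containing $1$, let $\R[S]$ be its real span and $S^r$ the set of products of $r$ of its elements.

Throughout, $Q$ is a finite set of rational polynomials, read as constraints $q\geq0$. An equation $q=0$ is the pair $\pm q$, and $Q$ always contains the equations $x_i+\bar x_i-1=0$. A clause is encoded by $m=0$, where $m$ is the product of its negated literals. We consider proofs of $g\geq0$ for a rational polynomial $g$, and a \textbf{refutation} is the case $g=-1$. The bit-complexity of $Q$ and $g$ together is denoted by $L$.

Let $Y$ be an integer polynomial over monomials $m_1,\ldots,m_N$. Its \textbf{truncation} $Y^{(k)}$ is obtained by dividing each coefficient by $2^k$ and rounding towards zero. Then $Y^{(0)}=Y$, and $Y^{(k)}=0$ once $2^k>\Vert Y\Vert_\infty$. For each $k$ there are $\beta_j\in\{-1,0,1\}$ with
\begin{equation}\label{eq:trunc}
Y^{(k)}=2Y^{(k+1)}+\sum_{j=1}^N\beta_jm_j,
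\qquad\text{and}\qquad
\Vert Y-2^kY^{(k)}\Vert_1\leq 2^kN.
\end{equation}

\subsection{Real proofs}

Fix a constant $\kappa\geq3$. All constants hidden in $O(\cdot)$ and $\poly(\cdot)$ may depend on $\kappa$ and on nothing else. A \textbf{line} is a Boolean combination of conditions $p>0$, $p=0$ and $p<0$ on at most $\kappa$ polynomials $p$ with real coefficients.

\begin{definition}
Consider an inference of a line from at most $\kappa$ lines, and let $p_1,\ldots,p_r$ list the polynomials of these lines, one line after another. The inference is \textbf{local} if there are real polynomials $u_1,\ldots,u_\kappa$ in the Boolean variables, and $f_1,\ldots,f_r\in\R[z_1,\ldots,z_\kappa]$ of degree at most $\kappa$, such that
\begin{itemize}
\item $p_j=f_j(u_1,\ldots,u_\kappa)$ for every $j$;
\item for every $z\in\R^\kappa$, if the premises are true with the numbers $f_j(z)$ in place of the $p_j$, then so is the conclusion.
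\end{itemize}
A \textbf{real proof} of $g\geq0$ from $Q$ is a sequence of lines ending in $g\geq0$, each of which is a constraint or follows from earlier lines by a local inference.
\end{definition}

The \textbf{monomial-size} of a real proof is its number of lines plus the number of monomials in its lines and in the polynomials $u_i$. Its \textbf{degree} is the largest degree of these monomials, taken to be at least $1$.

Already for $\kappa=3$ the local inferences include linear combinations with real scalars, squares, products of inequalities, the rules of PC and the radical rule. They also include division: from $pp'\geq0$ and $p'>0$ infer $p\geq0$. An SOS proof of monomial-size $s$ in the sense of \cite{Hakoniemi} gives a real proof of monomial-size $\poly(s)$, by deriving its summands and adding them one at a time.

\subsection{Lov\'asz--Schrijver and Polynomial Calculus}

An \textbf{LS proof} is a sequence of inequalities with rational coefficients. Each of them is $1\geq0$, or a constraint, or is obtained by one of the rules
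\[
\frac{p\geq0\qquad p'\geq0}{ap+bp'\geq0}\quad(a,b\in\Q,\ a,b\geq0),
\qquad\qquad
\frac{p\geq0}{yp\geq0}\quad(y\text{ a variable}).
\]
For constant $d$, substituting $1-x_i$ for $\bar x_i$ turns an LS proof of degree $d$ into a proof in LS$^{d+1}$ of \cite{GHP}, with polynomial overhead. Both rules are local, the second because $yp=y^2p$.

A \textbf{PC refutation} over $\Q$ derives $1=0$ from a set of equations by rational linear combinations and multiplication by variables. With \textbf{one layer of extension variables} it may also use axioms $y_Z-Z=0$. Here $Z$ is a polynomial in the original variables and $y_Z$ is a new variable, which is not assumed to be Boolean.

\subsection{A uniform Positivstellensatz}

The Positivstellensatz of Krivine and Stengle \cite[Theorem 4.4.2]{BCR} implies the following. If a finite system $a_i>0$, $b_j=0$ has no real solution, then there is a polynomial identity
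\[
P_0+\sum_{\alpha\geq1} h_\alpha^2P_\alpha+\sum_jt_jb_j=0,
\]
where each $P_\alpha$ is a possibly empty product of the $a_i$, with repetitions allowed. We need the standard fact that the size of this identity can be bounded independently of the coefficients.

\begin{lemma}\label{lem:psatz}
There is a constant $K\geq\kappa$ with the following property. Let $f_1,\ldots,f_r\in\R[z_1,\ldots,z_\kappa]$ have degree at most $\kappa$, where $r\leq\kappa(\kappa+1)$. Suppose that $\sigma\in\{-1,0,1\}^r$ is not the sign vector of $(f_1(z),\ldots,f_r(z))$ for any $z\in\R^\kappa$. Then
\begin{equation}\label{eq:psatz}
P_0+\sum_{\alpha=1}^Kh_\alpha^2P_\alpha+\sum_{j:\,\sigma_j=0}t_jf_j=0,
\end{equation}
where each $P_\alpha$ is a product of at most $K$ factors $\sigma_jf_j$ with $\sigma_j\neq0$, and all $h_\alpha,t_j$ have degree at most $K$.
\end{lemma}

\begin{proof}
Fix $r$ and $\sigma$, and regard the coefficients $c$ of the $f_j$ as variables. By the Tarski--Seidenberg theorem, the set of $c$ for which $\sigma$ is not attained is a finite union of sets given by conditions $a_i(c)>0$ and $b_i(c)=0$. For each such set, apply the Positivstellensatz in the variables $(c,z)$ to these conditions together with $\sgn f_j=\sigma_j$. This gives finitely many identities altogether.

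Substitute the given coefficients into the appropriate identity. The $b_i(c)$ vanish and the $a_i(c)$ become positive constants. Divide by the constant factor of the first term, and absorb the other constants into the $h_\alpha$ and $t_j$.
\end{proof}

We fix this $K$ and put $\eta=1/(2K+4)$.

\section{Splitting graphs}

This section develops the case analysis. We show that the sign of any real polynomial can be determined by integer equations with few bits, in a way that respects products.

\begin{definition}
A \textbf{splitting graph} is a directed acyclic graph with a root, in which each node is labeled by a finite set of integer polynomials. The root has the empty label. A node with label $E$ that is not a sink carries a monomial $m$ and has two outgoing edges, to nodes with labels $E_0$ and $E_1$. For $b\in\{0,1\}$, every element of $E_b$ must be an integer linear combination of $E\cup\{m-b\}$. These combinations are part of the description of the graph.
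\end{definition}

A label $E$ is read as the equations $e=0$ for $e\in E$. Both edges may lead to the same node, so a single step can drop equations or multiply them by integers. To \textbf{attach} a splitting graph at a sink with label $E$ is to add $E$ to every label of a copy of the graph and identify the root of the copy with the sink. The \textbf{product} of $G$ and $G'$ is obtained by attaching $G'$ at every sink of $G$.

\begin{definition}
A set $E$ \textbf{decides} a real polynomial $p$ with sign $\sigma\in\{-1,0,1\}$ if there are a real number $\gamma$ of sign $\sigma$ and a real polynomial $w$ with $\Vert w\Vert_1\leq\eta$ such that $p-\gamma(1+w)$ lies in the real linear span of $E$.
\end{definition}

If $E$ decides $p$, then so does every superset of $E$, with the same sign.

\begin{lemma}\label{lem:decide}
Let $S$ be a set of $N$ monomials containing $1$, and let $p\in\R[S]$. There is a splitting graph of bit-complexity $\poly(N,n)$, using only monomials from $S$, in which the label of every sink decides $p$.
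\end{lemma}

\begin{proof}
If $p=0$, a single node suffices. Otherwise put $W=\lceil2N/\eta\rceil$. Following \cite{FT}, we first write $p=\sum_{i=1}^r\mu_iY_i$ with $r\leq N$, real numbers $\mu_i>0$ and integer polynomials $Y_i\in\R[S]$, so that
\begin{equation}\label{eq:ft}
\Vert Y_i\Vert_\infty\leq W^N
\qquad\text{and}\qquad
\Big\Vert\sum_{j>i}\mu_jY_j\Big\Vert_1\leq\mu_iN/W.
\end{equation}
Let $p'=p/\Vert p\Vert_\infty$. By Dirichlet's theorem on simultaneous approximation, there are an integer $1\leq a\leq W^N$ and an integer polynomial $Y_1$ with $\Vert ap'-Y_1\Vert_\infty<1/W$. Put $\mu_1=\Vert p\Vert_\infty/a$. Then $\Vert Y_1\Vert_\infty\leq a$ and $\Vert p-\mu_1Y_1\Vert_1\leq\mu_1N/W$. Wherever $p'$ has coefficient $0$ or $\pm1$, the coefficients of $ap'$ and $Y_1$ agree. So $p-\mu_1Y_1$ has fewer monomials than $p$, and we repeat the step on it until nothing is left.

Next we build a graph for a single $Y=Y_i$. It has nodes $(k,c)$ with label $\{Y^{(k)}-c\}$, and it starts from $(k_0,0)$, where $k_0$ is least with $Y^{(k_0)}=0$. A node $(k,c)$ is a sink if $k=0$ or $|c|>W$.

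To pass from level $k+1$ to level $k$, take the $\beta_j$ from \eqref{eq:trunc} and put $Z_0=2Y^{(k+1)}$ and $Z_j=Z_{j-1}+\beta_jm_j$. Thus $Z_N=Y^{(k)}$. A node $(k+1,c)$ that is not a sink leads to a node with label $\{Z_0-2c\}$. A node with label $\{Z_{j-1}-c'\}$ carries the monomial $m_j$, and its $b$-th edge leads to a node labeled by
\[
Z_j-(c'+\beta_jb)=(Z_{j-1}-c')+\beta_j(m_j-b).
\]
We merge nodes with the same $k$, the same $j$ and the same constant. All constants have absolute value at most $2W+N$, and $k_0=O(N\log W)$. So the graph has polynomial bit-complexity.

At a sink $(k,c)$ with $c\neq0$ we have
\begin{equation}\label{eq:sink}
Y=2^k(Y^{(k)}-c)+2^kc\,(1+w),\qquad w=\frac{Y-2^kY^{(k)}}{2^kc}.
\end{equation}
Here $w=0$ if $k=0$, and $\Vert w\Vert_1\leq N/W$ by \eqref{eq:trunc} if $|c|>W$. The only other possible sink is $(0,0)$, whose label is $\{Y\}$.

Finally, attach the graph for $Y_2$ at the sink $(0,0)$ of the graph for $Y_1$, then the graph for $Y_3$ at the sink $(0,0)$ of that copy, and so on. Consider a sink $(k,c)$ with $c\neq0$ in the $i$-th graph. Its label contains $Y_1,\ldots,Y_{i-1}$ and $Y_i^{(k)}-c$. By \eqref{eq:sink}, modulo the span of this label $p$ equals
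\[
\gamma\Big(1+w+\frac1\gamma\sum_{j>i}\mu_jY_j\Big),\qquad\gamma=\mu_i2^kc.
\]
Since $|\gamma|\geq\mu_i$, \eqref{eq:ft} shows that the terms after the $1$ have total norm at most $2N/W\leq\eta$. At the sink $(0,0)$ of the last graph, $p$ lies in the span of the label and is decided with sign $0$.
\end{proof}

We now define the linear program associated with a label. Let $E\subseteq\R[S]$. A \textbf{point} of $E$ is a linear functional $\lambda\colon\R[S^{K+2}]\to\R$ such that
\begin{itemize}
\item $\lambda(1)=1$, and $0\leq\lambda(m)\leq1$ for every $m\in S^{K+2}$;
\item $\lambda(me)=0$ for every $e\in E$ and $m\in S^{K+1}$.
\end{itemize}
A point need not be non-negative on squares. It does respect the signs of products of decided polynomials.

\begin{lemma}\label{lem:mult}
Let $\lambda$ be a point of $E$. Suppose that $E$ decides $p_1,\ldots,p_r\in\R[S]$ with signs $\sigma_1,\ldots,\sigma_r$, where $r\leq K+2$. Then $\sgn\lambda(p_1\cdots p_r)=\sigma_1\cdots\sigma_r$. If $\sigma_1=0$, then also $\lambda(tp_1)=0$ for every $t\in\R[S]$.
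\end{lemma}

\begin{proof}
Let $\gamma_i$ and $w_i$ witness that $E$ decides $p_i$, with $w_i=0$ if $\gamma_i=0$. Then $w_i\in\R[S]$. Replacing one factor $p_i$ by $\gamma_i(1+w_i)$ changes the product by a linear combination of polynomials $me$ with $m\in S^{K+1}$ and $e\in E$. Hence
\[
\lambda(p_1\cdots p_r)=\gamma_1\cdots\gamma_r\,(1+\lambda(w)),\qquad w=\prod_i(1+w_i)-1.
\]
Now $|\lambda(w)|\leq\Vert w\Vert_1\leq(1+\eta)^{K+2}-1\leq\exp(1/2)-1<1$, which gives the first claim. The second holds because $p_1$ then lies in the span of $E$.
\end{proof}

\section{Eliminating the real numbers}

We next turn a real proof into a splitting graph with a short certificate at each sink. Both of our simulations start from this normal form.

\begin{definition}
A \textbf{splitting proof} of $g\geq0$ from $Q$ is a splitting graph together with, for the label $E$ of each sink, an identity
\begin{equation}\label{eq:cert}
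g=\sum_{e\in E}t_ee+\sum_{q\in Q}\rho_qq+\sum_m\big(\alpha_mm+\beta_m(1-m)\big).
\end{equation}
Here the $t_e$ are rational polynomials, $m$ ranges over monomials, and $\rho_q,\alpha_m,\beta_m$ are non-negative rationals. The degree of the proof is the largest degree of a monomial used in it.
\end{definition}

\begin{theorem}\label{thm:normal}
If $g\geq0$ has a real proof from $Q$ of monomial-size $s$ and degree $d$, then it has a splitting proof from $Q$ of bit-complexity $\poly(s,L)$ and degree $O(d)$.
\end{theorem}

\begin{proof}
Ignore the constraints that the real proof does not use. Let $S$ consist of all products of at most $K$ of its monomials. Then $S^{K+2}$ has $\poly(s)$ elements, each of degree $O(d)$. Call $E\subseteq\R[S]$ \emph{closed} if $\lambda(g)\geq0$ for every point $\lambda$ of $E$ that is non-negative on the constraints.

We first show that a closed set $E$ of integer polynomials has an identity \eqref{eq:cert} over $S^{K+2}$. The possible right-hand sides generate a polyhedral cone in $\R[S^{K+2}]$. If $g$ were outside it, some linear functional $\lambda$ would be non-negative on the cone and negative on $g$. It would satisfy $0\leq\lambda(m)\leq\lambda(1)$ for all $m$, so $\lambda(1)>0$. Then $\lambda/\lambda(1)$ would be a point showing that $E$ is not closed.

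The coefficients in \eqref{eq:cert} therefore solve a feasible linear program with rational data. They can be chosen with bit-complexity polynomial in $s$, $L$ and the bit-complexity of $E$. So it suffices to build a splitting graph over $S$, of polynomial bit-complexity, in which all sinks have closed labels.

Let $G_i$ be the product of the graphs that Lemma \ref{lem:decide} gives for the polynomials of line $i$. Each sink of $G_i$ comes with a sign for each of these polynomials. Call the sink \emph{bad} if these signs make line $i$ false. For every line $i$ and every bad sink $\nu$ of $G_i$, create one node $[i,\nu]$ with the label of $\nu$. We now say how the graph continues from that node.

Suppose first that line $i$ is a constraint $q\geq0$. The label decides $q$ with sign $-1$, so all of its points have $\lambda(q)<0$ by Lemma \ref{lem:mult}. The label is thus closed, and $[i,\nu]$ remains a sink.

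Suppose next that line $i$ follows by a local inference, with data $p_j=f_j(u)$. Attach at $[i,\nu]$ the product of the graphs $G_{i'}$ over the premises $i'$. Each resulting sink determines a sink $\nu'$ of each $G_{i'}$ and contains its label. If one such $\nu'$ is bad, drop the other equations and move to $[i',\nu']$.

If none is bad, then the label decides $p_1,\ldots,p_r$ with a sign vector $\sigma$ that makes the premises true and the conclusion false. Since the inference is local, $f_1,\ldots,f_r$ do not attain $\sigma$. Take the identity \eqref{eq:psatz} and substitute $u$ for $z$. All $h_\alpha(u)$ and $t_j(u)$ lie in $\R[S]$. Attach the product of the graphs that Lemma \ref{lem:decide} gives for $h_1(u),\ldots,h_K(u)$. If the label of a resulting sink had a point $\lambda$, then Lemma \ref{lem:mult} would give
\[
\lambda(P_0(u))>0,\qquad
\lambda\big(h_\alpha(u)^2P_\alpha(u)\big)\geq0,\qquad
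\lambda\big(t_j(u)p_j\big)=0\ \text{ if }\sigma_j=0.
\]
This contradicts \eqref{eq:psatz}. So these labels have no points, and they are closed.

The whole graph starts with $G_\ell$, where line $\ell$ is $g\geq0$. Its bad sinks are identified with the nodes $[\ell,\nu]$. Its other sinks decide $g$ with sign $0$ or $1$, so they are closed by Lemma \ref{lem:mult}.

The graph is acyclic, because the part built for a line leads only to parts built for earlier lines. There are polynomially many nodes $[i,\nu]$, and below each we nested only constantly many graphs from Lemma \ref{lem:decide}. So the bit-complexity is $\poly(s,L)$.
\end{proof}

\section{Upper bound for Lov\'asz--Schrijver}

Here we prove the main theorem by simulating splitting proofs in LS. We call an inequality \emph{derivable} if it has an LS derivation of polynomial bit-complexity whose degree is linear in the degrees involved.

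If $p\geq0$ has been derived and $m=y_1\cdots y_k$, then $mp\geq0$ is derivable by $k$ multiplications. So is $(1-m)p\geq0$. Indeed $1-m=\sum_jy_1\cdots y_{j-1}(1-y_j)$, and the constraints let us exchange $1-y_j$ with the twin of $y_j$.

We also need the squares of integer polynomials. For linear forms with unary coefficients the next lemma goes back to \cite{GHP}. Truncation extends it to binary coefficients, as it does for the integer splits in \cite{HS}.

\begin{lemma}\label{lem:square}
For every integer polynomial $Y$, the inequalities $Y^2\pm Y\geq0$ and $Y^2\geq0$ are derivable.
\end{lemma}

\begin{proof}
Write $J(Z)=Z^2-Z$. It suffices to derive $J(Y)\geq0$, since $Y^2+Y=J(-Y)$ and $2Y^2=J(Y)+J(-Y)$. For a monomial $m$ and $\beta\in\{-1,0,1\}$ we have
\begin{align*}
J(2Z)&=3J(Z)+J(Z+1),\\
J(2Z+1)&=J(Z)+3J(Z+1),\\
J(Z+\beta m)&=(1-m)J(Z)+mJ(Z+\beta).
\end{align*}
Let $Y$ have $N$ monomials. By downward induction on $k$ we derive $J(Y^{(k)}+c)\geq0$ for all integers $|c|\leq N+2$. When $Y^{(k)}=0$, the left-hand sides are non-negative constants. From level $k+1$, the first two identities give $J(2Y^{(k+1)}+c)\geq0$ for $|c|\leq2N+2$. The third identity then adds the $N$ terms of \eqref{eq:trunc} one at a time, and each term lowers the bound on $|c|$ by one.
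\end{proof}

\begin{theorem}\label{thm:ls}
If $g\geq0$ has a real proof from $Q$ of monomial-size $s$ and degree $d$, then it has an LS proof from $Q$ of bit-complexity $\poly(s,L)$ and degree $O(d)$.
\end{theorem}

\begin{proof}
Take the splitting proof from Theorem \ref{thm:normal}. For a label $E$ put $\Phi(E)=\sum_{e\in E}e^2$. The \emph{height} of a node is the length of the longest path from it to a sink. Let $C$ be an integer with polynomially many bits that exceeds every $\Vert t_e\Vert_1$ in \eqref{eq:cert}. Let it also exceed, for every edge, the sum of the squares of all coefficients in the linear combinations on that edge. For each node with label $E$ and height $h$ we derive
\begin{equation}\label{eq:inv}
g+C^{h+1}\Phi(E)\geq0.
\end{equation}
At the root this is $g\geq0$.

Consider a sink. For $e\in E$ and a monomial $m$, Lemma \ref{lem:square} lets us derive
\[
e^2\pm me=m(e^2\pm e)+(1-m)e^2\geq0.
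\]
Summing over the terms of $t_e$ and adding a multiple of $e^2$ gives $t_ee+Ce^2\geq0$. The other summands of \eqref{eq:cert} are derivably non-negative, and adding everything gives \eqref{eq:inv}.

Consider now a node of height $h\geq1$ with monomial $m$, and let $b\in\{0,1\}$. From \eqref{eq:inv} for its $b$-th child we obtain $g+C^h\Phi(E_b)\geq0$, adding squares if necessary. Write each $e'\in E_b$ as $\hat e+a(m-b)$ with $\hat e=\sum_{e\in E}a_ee$. By Lagrange's identity,
\[
\Big(\sum_{e\in E}a_e^2\Big)\Phi(E)-\hat e^2=\sum_{\{e,f\}\subseteq E}(a_ef-a_fe)^2.
\]
So $C\Phi(E)-\sum_{e'\in E_b}\hat e^2\geq0$ is derivable by Lemma \ref{lem:square}.

Put $\chi_1=m$ and $\chi_0=1-m$. Since $\chi_b(m-b)=0$, we have $\chi_b\Phi(E_b)=\chi_b\sum_{e'}\hat e^2$. Therefore
\[
\chi_b\big(g+C^{h+1}\Phi(E)\big)
=\chi_b\big(g+C^h\Phi(E_b)\big)+C^h\chi_b\Big(C\Phi(E)-\sum_{e'\in E_b}\hat e^2\Big),
\]
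and the right-hand side is derivably non-negative. Adding the two values of $b$ gives \eqref{eq:inv}.

All heights are polynomial, so $C^{h+1}$ has polynomially many bits. Each node thus contributes a derivation of polynomial bit-complexity and degree $O(d)$.
\end{proof}

Since LS proofs are themselves real proofs, the choice of rules and the choice of size measure both become immaterial.

\begin{corollary}
Let $P$ and $P'$ be proof systems that extend LS by local rules. A proof in $P$ with real coefficients, monomial-size $s$ and degree $d$ yields a proof of the same inequality in $P'$ with bit-complexity $\poly(s,L)$ and degree $O(d)$. This applies in particular when $P=P'$ is dynamic Sums-of-Squares.
\end{corollary}

\begin{corollary}
If a CNF has a real refutation of monomial-size $s$, for example in SOS, then it has a Frege refutation of size $\poly(s,L)$. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, some unsatisfiable CNFs have no real refutations of polynomial monomial-size.
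\end{corollary}

\begin{proof}
Clear denominators in the refutation from Theorem \ref{thm:ls}. Read each monomial $m$ as a conjunction of literals with truth value $X_m$, so that each line is a linear inequality in the $X_m$. Frege proves the translated constraints from the CNF, and it simulates Cutting Planes derivations with binary coefficients \cite{Goerdt,BC}. This covers the linear combinations. For a multiplication by $y$, argue by cases. If $y$ is true then $X_{ym}=X_m$ for all $m$, and otherwise $X_{ym}=0$ for all $m$. In either case the conclusion follows by a linear combination.
\end{proof}

\section{Upper bound for Polynomial Calculus}

Our last simulation is purely algebraic. The constraints are now equations with small integer coefficients. Some restriction of this kind is necessary. The equation $1+\sum_i2^{i-1}x_i=0$ has a trivial LS refutation, but Alekseev \cite{Alekseev} showed that it requires exponential bit-complexity in PC over $\Q$ with any number of layers of extension variables.

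We first record that PC can argue by cases on polynomials with small coefficients, in the manner of \cite{RT,IMP}. Fix a bound $H$, and call an integer polynomial $Z$ \textbf{light} if $\Vert Z\Vert_1\leq H$. Treat its non-constant monomials as independent $0/1$ variables, and let $\rng(Z)$ be the set of integers between its least and greatest values.

A \textbf{literal} is now a statement $Z\in V$, with $Z$ light and $V\subseteq\rng(Z)$. Its negation is $Z\in\rng(Z)\setminus V$. Any condition on the value of $Z$, such as $Z=0$, defines a literal.

A clause with at most three literals is \textbf{elementary} if there are light polynomials $Z_1,\ldots,Z_6$, including those in the clause, and an integer polynomial $F$ of degree at most two with $\Vert F\Vert_1\leq H$, such that
\begin{itemize}
\item $F(Z_1,\ldots,Z_6)=0$ identically;
\item the clause is true at every zero of $F$ in the grid $\prod_i\rng(Z_i)$.
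\end{itemize}

\begin{lemma}\label{lem:res}
Let $Q$ consist of equations $q=0$ with $q$ light. Suppose there is a Resolution refutation of size $t$ from elementary clauses and the unit clauses $q=0$. Then $Q$ has a PC refutation over $\Q$ with one layer of extension variables and bit-complexity $\poly(t,H,n)$.
\end{lemma}

\begin{proof}
Represent the literal $Z\in V$ by the monomial $\prod_{c\in V}y_{Z-c}$, and a clause by the equation saying that the product of these monomials is zero. The extension axioms give $y_{Z-c}=y_Z-c$. So we can pass, one factor at a time, between the monomial of a literal and the univariate polynomial $\pi_V(y_Z)=\prod_{c\in V}(y_Z-c)$. This has polynomial cost as long as only constantly many literals are expanded in one line.

For a resolution step, first multiply the premises by the literals they lack, so that they have the same side monomial $M$. Expanding the resolved literals gives $M\pi_V(y_Z)=0$ and $M\pi_{\rng(Z)\setminus V}(y_Z)=0$. The two univariate polynomials are coprime, and B\'ezout's identity gives $M=0$.

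Next we derive the range equation $\pi_{\rng(Z)}(y_Z)=0$. Build $Z$ from its constant term in at most $H$ steps of the form $Z''=Z'\pm m$. We can derive $y_{Z''}=y_{Z'}\pm y_m$ and $y_m^2=y_m$. The polynomial $\pi_{\rng(Z'')}(y_{Z'}\pm y_m)$ vanishes on $\rng(Z')\times\{0,1\}$. Dividing it by $\pi_{\rng(Z')}(y_{Z'})$ and $y_m^2-y_m$ therefore leaves no remainder, which gives the range equation for $Z''$.

For an elementary clause, first derive $F(y_{Z_1},\ldots,y_{Z_6})=0$ from the extension axioms. Let $G$ be the fully expanded clause. Let $G'$ be the polynomial that interpolates $G/F$ at the grid points where $F\neq0$, and $0$ at the others. Then $G-G'F$ vanishes on the grid, so it follows from the range equations by division. This yields $G=0$. A unit clause $q=0$ is derived in the same way, using $y_q=0$ in place of $F=0$.

All these computations involve constantly many variables and degree $O(H)$. The coefficients that arise from interpolation and division have $\poly(H)$ bits.
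\end{proof}

The labels of a splitting proof are not light. We express that a polynomial $v$ is tiny by saying that $2^kv$ is close to an integer for all $k$ up to some bound. Each such statement depends only on a few digits of each coefficient. Related modular descriptions are used to simulate large weights by small ones in threshold circuits \cite{GHR}.

Let $N\geq2$ bound the number of monomials in all polynomials below. Put $\varepsilon=3N$, let $R$ be the least power of two with $R\geq100N^2$, and put $H=4RN$. For a rational polynomial $v=\sum_mv_mm$ define the light polynomial
\[
Z_v=\sum_m\big(\lfloor Rv_m\rfloor\bmod R\big)\,m.
\]
Then
\begin{equation}\label{eq:zv}
Z_v=Rv-\varphi_v-RI_v,\qquad\text{with }I_v\text{ integer and }\Vert\varphi_v\Vert_1\leq N.
\end{equation}
Let $\near_j(v)$ be the literal saying that $Z_v$ is within $j\varepsilon$ of a multiple of $R$.

If $\Vert Rv\Vert_1\leq N$, then the unit clause $\near_2(v)$ is elementary by \eqref{eq:zv}, because $Rv-\varphi_v$ is an integer polynomial of norm at most $2N$. Let $\sm_T(v)$ be the set of literals $\near_2(2^kv)$ for all integers $k\leq T$ with $\Vert R2^kv\Vert_1>N$. The literals for the remaining $k$ are available as elementary unit clauses.

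In the next lemma all polynomials have polynomial bit-complexity, and $T$ and $N$ are polynomially bounded. We say that some literals \textbf{yield} others if the latter follow by unit propagation through polynomially many elementary clauses.

\begin{lemma}\label{lem:small}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item For a monomial $m$, the sets $\sm_T(v)$ and $\sm_T(v')$ together yield $\sm_{T-2}(v\pm mv')$.
\item If $q$ is an integer polynomial with $\Vert q\Vert_1\leq N$, then $q=0$ yields $\sm_T(q)$.
\item Let $Y=\sum_{i=1}^\ell a_ib_i$, where $\ell\leq N$, the $a_1\geq\cdots\geq a_\ell$ are positive integers, and each $b_i$ has the form $m$ or $1-m$. Then $\sm_0(Y)$ yields $b_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), \eqref{eq:zv} gives
\[
Z_v\pm mZ_{v'}-Z_{v\pm mv'}=RI+D,
\]
where $I$ is an integer polynomial and $\Vert D\Vert_1\leq\varepsilon$. The equation shows that $D$ is an integer polynomial too, and that $I$ is light. So the clause
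\[
\near_2(v)\wedge\near_2(v')\to\near_5(v\pm mv')
\]
is elementary.

As a special case, $2Z_v-Z_{2v}=RI+D$. If $Z_v\equiv t\pmod R$ with $|t|\leq5\varepsilon$, then $Z_{2v}\equiv2t-D$ and $|2t-D|\leq11\varepsilon<R/2$. In that case $\near_j(2v)$ forces $|t|\leq(j+1)\varepsilon/2$. So the clauses
\[
\near_5(v)\wedge\near_5(2v)\to\near_3(v),\qquad
\near_5(v)\wedge\near_3(2v)\to\near_2(v)
\]
are elementary for every $v$. Applied to the polynomials $2^k(v\pm mv')$, our three kinds of clauses give $\near_5$ for $k\leq T$, then $\near_3$ for $k\leq T-1$, and then $\near_2$ for $k\leq T-2$. Only polynomially many values of $k$ are needed.

For (ii), suppose that $\Vert R2^kq\Vert_1>N$. Then $R2^k$ is a power of two greater than $1$. With $a=R2^k\bmod R$ we get $Z_{2^kq}=aq-RI$ for a light $I$. So $q=0\to\near_2(2^kq)$ is elementary.

For (iii), choose $k<0$ with $1/(4N)<2^ka_1\leq1/(2N)$. Put $c_i=\lfloor R2^ka_i\rfloor$ and $U=\sum_{i\geq2}c_ib_i$. Since $\Vert b_i\Vert_1\leq2$, \eqref{eq:zv} gives
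\[
Z_{2^kY}=c_1b_1+U+RI+D
\]
with $U,I,D$ light and $\Vert D\Vert_1\leq\varepsilon$. The range of $U$ lies between $0$ and $\sum_{i\geq2}c_i$. So if $b_1=1$, then $c_1b_1+U$ lies between $R/(4N)-1$ and $R/2$. The distance from $Z_{2^kY}$ to the multiples of $R$ is then at least $25N-1-\varepsilon>2\varepsilon$. Hence $\near_2(2^kY)\to b_1=0$ is elementary.
\end{proof}

\begin{theorem}\label{thm:pc}
Let $Q$ be a set of equations with integer coefficients of absolute value at most $A$. If $Q$ has a real refutation of monomial-size $s$, then it has a PC refutation over $\Q$ with one layer of extension variables and bit-complexity $\poly(s,L,A)$.
\end{theorem}

\begin{proof}
Take the splitting proof from Theorem \ref{thm:normal}, and let $B$ be its bit-complexity. Choose $N=\poly(B,L,A)$ larger than every $\Vert q\Vert_1$ for $q\in Q$, than the number of summands in each identity \eqref{eq:cert}, and than the number of products of two monomials of the proof.

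By doubling and adding, a sum $\sum_it_iv_i$ with integer polynomials $t_i$ can be built from $0$ and the $v_i$ by operations $v\pm mv'$. The number of operations is polynomial in the bit-complexity of the $t_i$. By Lemma \ref{lem:small}(i), each of them lowers the index of $\sm$ by two. Let $\Delta=\poly(B)$ bound the total loss in the arguments below at any one node.

For each node with label $E$ and height $h$, put $T=(h+1)\Delta$. We derive in Resolution the clause saying that the literals in $\bigcup_{e\in E}\sm_T(e)$ are not all true. At the root this is the empty clause. Recall that if some literals lead to a conflict by unit propagation, then Resolution derives the clause of their negations, or a subclause, with one step for each clause used.

Consider a sink, and assume $\sm_T(e)$ for all $e\in E$. By Lemma \ref{lem:small}(ii) we also have $\sm_T(q)$ for all $q\in Q$. Clearing denominators in \eqref{eq:cert} with $g=-1$ gives
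\[
Y:=\sum_{i=1}^\ell a_ib_i=\sum_{e\in E}t'_ee+\sum_{q\in Q}\rho'_qq.
\]
Here the $t'_e$ and $\rho'_q$ are integral, the $a_i$ and $b_i$ are as in Lemma \ref{lem:small}(iii), and some $b_i$ is the constant $1$. By (i) we obtain $\sm_{T'}(Y)$ for some $T'\geq0$, and by (iii) we obtain $b_1=0$. Then (ii) and (i) give $\sm_{T''}(Y-a_1b_1)$ for some $T''\geq0$, so we obtain $b_2=0$, and so on. We reach a conflict at the latest when $b_i=1$.

Consider an inner node with monomial $m$. Assume $\sm_T(e)$ for all $e\in E$, and assume $m-b=0$. By (ii) and (i) we obtain $\sm_{T-\Delta}(e')$ for all $e'\in E_b$. This conflicts with the clause of the $b$-th child, whose height is at most $h-1$. Resolving the two resulting clauses with the elementary clause $(m=0)\vee(m-1=0)$ gives the clause of the node.

This Resolution refutation has size $\poly(s,L,A)$, and Lemma \ref{lem:res} completes the proof.
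\end{proof}

\begin{corollary}
If a CNF has an SOS refutation of monomial-size $s$, of any degree and with any real coefficients, then it has a PC refutation over $\Q$ with one layer of extension variables and bit-complexity $\poly(s,L)$.
\end{corollary}

\section{Conclusions and open questions}

Over Boolean variables, a semialgebraic proof with few monomials always gives a proof with few bits. Adding inequalities and multiplying them by literals is enough to write that proof down. The gaps found in \cite{RW,Hakoniemi} thus reflect the formats of SOS and PC, and they disappear in dynamic semialgebraic systems.

Our simulation loses a constant factor in the degree. In particular, it does not tell whether length and bit-complexity are polynomially related within the original quadratic Lov\'asz--Schrijver systems. It also produces coefficients with polynomially many bits, and we do not know whether unary coefficients suffice in LS.

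The main remaining question concerns lines written as algebraic formulas or circuits, as in the Cone Proof System of \cite{AGHT}. Lemma \ref{lem:decide} relies on the value of a line being linear in polynomially many real numbers, and this fails for such lines. Can real constants still be eliminated there, at least from refutations of CNFs?

\end{document}
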